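\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Ov}{\mathit{Ov}}
\newcommand{\Cand}{\mathit{Cand}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Spl}{\mathit{Spl}}
\newcommand{\per}{\mathit{per}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\ZNC}{\mathsf{ZNC}}
\newcommand{\coRNC}{\mathsf{coRNC}}
\newcommand{\Pt}{\mathsf{P}}

\title{Fully compressed pattern matching in polylogarithmic parallel time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that pattern matching can be parallelized when both the text and the pattern are given as straight-line programs (SLPs). For SLPs of total size $n$, we decide whether the pattern occurs, count its occurrences, and compute a compact representation of all of them, by randomized circuits of polynomial size and depth $O(\log^2 n)$ that never return a wrong answer. Thus fully compressed pattern matching belongs to $\ZNC^2$, and it is not $\Pt$-complete unless $\Pt\subseteq\ZNC^2$, although testing for an occurrence at one given position is $\Pt$-complete. The same bounds hold for computing all periods of a compressed string and for testing primitivity and conjugacy.
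\end{abstract}

\section{Introduction}

\emph{Fully compressed pattern matching} asks for the occurrences of a pattern in a text, where each of the two strings is given by a straight-line program (SLP) and may be exponentially longer than its description. It is a basic subroutine of algorithms on compressed strings, with applications to word equations and to group theory. See~\cite{Lohrey} for a survey.

This paper is about the parallel complexity of the problem. We work with logspace-uniform Boolean circuits of bounded fan-in. The class $\NC^2$ allows polynomial size and depth $O(\log^2 n)$. For its zero-error version $\ZNC^2$, the circuit also reads random bits and outputs either a correct answer or ``fail'', the latter with probability at most $1/2$.

Let $n$ be the total size of the SLPs and $N$ the length of the text. Karpinski et al.~\cite{KRS} solved the problem in polynomial time. On the word RAM, the time was reduced to $O(n^4)$ by Miyazaki et al.~\cite{MST}, to $O(n^3)$ by Lifshits~\cite{Lifshits}, and to $O(n\log N)$ by Je\.z~\cite{Jez}. These algorithms proceed one variable or one level at a time, and there can be $\Omega(n)$ levels. For an \emph{uncompressed} pattern, G\k{a}sieniec et al.~\cite{GGR} showed that matching is in $\NC$ for a restricted Lempel--Ziv encoding of the text and $\Pt$-complete for the general one. The closest result for two compressed strings is that of K\"onig and Lohrey~\cite{KL}, who placed \emph{equality} of SLPs in $\coRNC^2$ by comparing polynomial fingerprints; see also Balaji et al.~\cite{BPSW}.

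Fingerprints do not directly give pattern matching. There are exponentially many alignments, and even one of them is hard to test: Lifshits and Lohrey~\cite{LL} proved that reading the letter at a given position of an SLP is $\Pt$-complete. To our knowledge it has remained open whether fully compressed pattern matching is $\Pt$-complete or has a fast parallel algorithm, even with two-sided error, and even when the question is only whether the pattern is a prefix of the text.

We answer this question by giving
\begin{enumerate}
\item\label{res:ov} a $\ZNC^2$ algorithm that computes all suffix--prefix overlaps between all pairs of variables of an SLP (Theorem~\ref{thm:ov});
\item\label{res:pm} a $\ZNC^2$ algorithm for fully compressed pattern matching, which also returns the number of occurrences, the leftmost one, and a representation of all of them by arithmetic progressions (Theorem~\ref{thm:pm}).
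\end{enumerate}

Our starting point is the \emph{approximate doubling} technique of I et al.~\cite{I}. To find runs in an SLP, they search locally for seeds of geometrically growing lengths, and they observe that a seed may end wherever the derivation tree offers a convenient cut. In their setting this saves a factor of $\log N$. In ours it avoids a $\Pt$-hard step, since an SLP for a prefix of prescribed length would reveal the letter at that position. We show that approximate seeds can be cut at all scales simultaneously. Our main new tool is a local search that needs no information from smaller scales: it completes parts of the seed and of the text to infinite strings that are exact translates of each other, and recovers the translation algebraically. This gives polynomially many candidate alignments, which are then verified together by one reachability computation.

\section{Preliminaries}

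\subsection{Strings}

The letters of a string $s$ are $s[1],\dots,s[|s|]$, and its \emph{cuts} are the integers $0,\dots,|s|$. For cuts $a\le b$, the interval $(a,b]$ consists of the positions $a+1,\dots,b$, and $s(a,b]$ is the substring at these positions. We let $\Occ(t,s)=\{d\mid t(d,d+|s|]=s\}$ and call its elements \emph{offsets}. The set of \emph{overlaps} of $s$ and $t$ is
\[
\Ov(s,t)=\{r\mid 1\le r\le\min(|s|,|t|),\ s(|s|-r,|s|]=t(0,r]\}.
\]

An integer $p\ge1$ is a \emph{period} of $s$ if $s[i]=s[i+p]$ whenever both letters exist, and $\per(s)$ is the smallest period. A \emph{run} of $s$ is a triple $(\alpha,\beta,p)$ such that $p=\per(s(\alpha,\beta])$, $\beta-\alpha\ge2p$, and $s$ does not have period $p$ on any interval properly containing $(\alpha,\beta]$. We use the theorem of Fine and Wilf through the following standard consequences.

\begin{lemma}[\cite{FW}]\label{lem:fw}
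(a) If $s$ has period $p$ on one interval and period $q$ on another, and the intervals share at least $p+q$ positions, then $s$ has period $\gcd(p,q)$ on their union.
(b) Let $p=\per(s)$. Every substring of $s$ of length at least $2p$ has smallest period $p$. Any two occurrences in $s$ of a string of length at least $p$ are a multiple of $p$ apart.
\end{lemma}

\begin{lemma}[\cite{MST}]\label{lem:ap}
For any cut $c$ of $t$, the offsets $d\in\Occ(t,s)$ with $d<c<d+|s|$ form a single, possibly empty, arithmetic progression.
\end{lemma}

If $r$ and $r-q$ are overlaps of $s$ and $t$, where $q\ge1$, then $t(0,r]$ has period $q$. Hence
\begin{equation}\label{eq:prog}
r,\ r-q\in\Ov(s,t)\quad\Longrightarrow\quad r-jq\in\Ov(s,t)\ \text{ for all integers } 0\le j<r/q .
\end{equation}

\subsection{Straight-line programs}

An SLP of size $n$ has $n$ numbered variables. Each variable $X$ has one production, either $X\to a$ for a letter $a$, or $X\to X_1X_2$ for variables with smaller numbers. We write $X$ also for the string it derives, so $|X|\le 2^n$. Letters are taken to be integers in $[1,n]$. The text and the pattern are two variables of one SLP, and every auxiliary SLP below is an extension of it.

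Each node of the derivation tree of a variable $Y$ is labeled by a variable and occupies an interval $(a,b]$ of $Y$. Its \emph{start} is $a$ and its \emph{length} is $b-a$; leaves have length one. The \emph{boundary} of an inner node is the start of its right child. The \emph{address} of a node is the path to it from the root. A cut of $Y$ is \emph{addressed} if it is $0$ or $|Y|$, or if it is supplied with the address of a node starting there. Every interval is the disjoint union of the maximal nodes contained in it, and there are at most $2n$ of these, two per depth.

\subsection{Parallel computation}

Integer arithmetic, including division and Chinese remaindering with small primes, is in $\NC^2$~\cite{HAB}. So are sorting, graph reachability, and counting paths in acyclic graphs~\cite{Cook}. In particular we can compute the lengths of all variables and the start of a node with a given address. We can also write down an SLP for $X^k$, with $k$ in binary, by repeated squaring. We never compute greatest common divisors, which is not known to be possible in $\NC$. Parallel repetition makes failure probabilities exponentially small, so $\ZNC^2$ is closed under a constant number of rounds of polynomially many parallel calls.

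A \emph{powerful branching program} is an acyclic graph with a source and a sink, whose edges carry polynomials with exponents written in binary. Its value is the sum, over all source--sink paths, of the product of the edge labels.

\begin{lemma}[\cite{KL}]\label{lem:kl}
Testing whether a powerful branching program has value zero is in $\coRNC^2$, over $\mathbb Z$ and over $\mathbb F_\ell$ for a prime $\ell$ given in unary. That is, a zero value is always accepted, and a nonzero value is rejected with probability at least $1/2$.
\end{lemma}

As in~\cite{KL}, we associate with a string $E$ the polynomial $f_E=\sum_iE[i]x^i$. Randomness enters only through two queries on strings given by SLPs.
\begin{itemize}
\item $\Eq(E,F)$ returns whether $E=F$.
\item $\Shift(E,F,E',F')$ concerns $g=f_E-f_F$ and $h=f_{E'}-f_{F'}$. If $g\ne0$ and $h=x^dg$ for some integer $d$, it must return $d$. Otherwise any answer, or no answer, is correct.
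\end{itemize}
The next lemma follows from Lemma~\ref{lem:kl} by taking derivatives. Its proof is in Appendix~A.

\begin{lemma}\label{lem:shift}
$\Eq$ is in $\coRNC^2$~\cite{KL}. There is a randomized $\NC^2$ circuit for $\Shift$ that either answers correctly or fails, and that fails with probability at most $1/2$ if $E\neq F$ and $E'\ne F'$.
\end{lemma}

We say that an object is \emph{computable with queries} if it is computed by a deterministic $\NC^2$ circuit that may also ask a constant number of rounds of $\Eq$ and $\Shift$ queries. The stated properties of the object are required only when all answers are correct.

\section{Finding overlaps}\label{sec:ov}

In this section we prove Result~\ref{res:ov}. We first describe a recursion that verifies a single overlap, and then develop the tools needed to evaluate it in parallel.

\subsection{Basic algorithm}

A \emph{claim} is a triple $(A,B,r)$ of two variables and an integer $1\le r\le\min(|A|,|B|)$. It is \emph{true} if $r\in\Ov(A,B)$. If $|A|=|B|=1$, we check it by comparing two letters. Otherwise we split it, in the manner of the sequential algorithms~\cite{HJM,KRS,Plandowski}. Its \emph{subclaims} are given by the first rule that applies.
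\begin{description}
\item[Rule 1:] If $A\to A_1A_2$ and $r\le|A_2|$, take $(A_2,B,r)$.
\item[Rule 2:] If $B\to B_1B_2$ and $r\le|B_1|$, take $(A,B_1,r)$.
\item[Rule 3:] Otherwise $A\to A_1A_2$, $B\to B_1B_2$ and $r>\max(|A_2|,|B_1|)$. Take $(A_1,B,r-|A_2|)$ and $(A,B_2,r-|B_1|)$. If $r<|A_2|+|B_1|$, take also $(B_1,A_2,|A_2|+|B_1|-r)$.
\end{description}
In Rule~3, the subclaims say that the suffix of $A$ and the prefix of $B$ agree on $(0,r-|A_2|]$, on $(|B_1|,r]$, and on the remaining gap $(r-|A_2|,|B_1|]$ if there is one. Thus, under every rule, a claim is true if and only if all its subclaims are true. The sum of the numbers of the two variables is smaller in each subclaim.

The recursion has depth $O(n)$ and ranges over exponentially many claims. If we knew polynomially many claims that included all true ones, verification would be a reachability problem. Periodic strings have too many overlaps for this, so we distinguish two kinds. Throughout, let
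\[
K=18n^2 .
\]
Let $r\in\Ov(A,B)$ and $p=\per(B(0,r])$. We call $r$ \emph{loose} if $10Kp\le r$, and the suffix of $A$ and the prefix of $B$ of length $r+4Kp$ both exist and have period $p$. Otherwise $r$ is \emph{tight}. We will list a small superset of the tight overlaps, and reduce each loose overlap to two tight ones by~\eqref{eq:prog}.

\subsection{Approximate doubling}

For an integer $\tau\ge1$, a \emph{$\tau$-block} of $Y$ is a node of length greater than $\tau$ whose children have length at most $\tau$. The $\tau$-blocks are disjoint and have length at most $2\tau$. A \emph{$\tau$-loop} is a pair $(a,a')$, with $a<a'$, of starts of two $\tau$-blocks that have the same label. Its \emph{word} is $Y(a,a']$. A loop lies in an interval if both of its blocks do.

\begin{lemma}\label{lem:dense}
Every interval of $Y$ of length $3n\tau$ contains a $\tau$-block, and every interval of length $6n^2\tau$ contains a $\tau$-loop. If a $\tau$-loop lies in an interval with smallest period $p\le\tau$, then $p$ divides the length of its word.
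\end{lemma}
\begin{proof}
One of the at most $2n$ maximal nodes of an interval of length $3n\tau$ is longer than $\tau$. A lowest node longer than $\tau$ in its subtree is a $\tau$-block. An interval of length $6n^2\tau$ therefore contains $2n>n$ blocks, two of which have the same label. The last statement follows from Lemma~\ref{lem:fw}(b). \qed
\end{proof}

Although we cannot move to an arbitrary position, we can explore the tree around an addressed cut. The next lemma is proved in Appendix~B.

\begin{lemma}\label{lem:nav}
Given an addressed cut $c$ of $Y$, we can compute in $\NC^2$:
\begin{enumerate}
\item[(a)] an SLP of size $O(n)$ for $Y(c,c']$, given an addressed cut $c'>c$;
\item[(b)] the addresses of all $\tau$-blocks in $(c-k\tau,c]$ and in $(c,c+k\tau]$, given $\tau$ in binary and $k$ in unary;
\item[(c)] for each variable $X$, the smallest boundary that is at least $c$ and the largest boundary that is at most $c$ among the nodes labeled $X$, as addressed cuts, if they exist.
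\end{enumerate}
\end{lemma}

We now give a parallel form of approximate doubling. The construction in~\cite{I} obtains each cut from the previous one, which keeps the total size linear. We allow polynomial size and treat the scales independently.

\begin{lemma}\label{lem:anchor}
For each variable $Y$ we can compute in $\NC^2$ a set of addressed cuts, called \emph{anchors}, that contains $0$ and $|Y|$ and has the following property. For every integer $m$ with $30n\le m\le|Y|$, there is an anchor in $[0.9m,m]$ and an anchor in $[|Y|-m,|Y|-0.9m]$.
\end{lemma}
\begin{proof}
For each power of two $\tau\le|Y|$, take the starts of all $\tau$-blocks that lie within distance $60n\tau$ of either end of $Y$, using Lemma~\ref{lem:nav}(b). Given $m$, choose $\tau$ with $m/(60n)<\tau\le m/(30n)$. Then $3n\tau\le0.1m$, and each of the intervals $(m-3n\tau,m]$ and $(|Y|-m,|Y|-m+3n\tau]$ contains one of the chosen blocks. \qed
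\end{proof}

\subsection{Local search}

The next lemma locates a seed $P$ in a text $T$ of comparable length, provided that the interior of the seed has no short period. The list it returns may also contain false offsets.

\begin{lemma}\label{lem:ls}
Let $P$ and $T$ be variables of an SLP of size $n$. Let $\lambda\ge1$ be given in binary and $k$ in unary, with $3\lambda\le|P|\le|T|\le k\lambda$. We can compute with queries a list of $(nk)^{O(1)}$ integers that contains $\Occ(T,P)$ whenever $\per(P(\lambda,|P|-\lambda])>\lambda$.
\end{lemma}

The proof uses strings indexed by $\mathbb Z$. The \emph{extension} of a loop $(a,a')$ of $Y$ is the string of period $a'-a$ that agrees with $Y$ on $(a,a']$. Two loops $(a,a')$ and $(b,b')$ with $a<b$, possibly of different scales, define a \emph{completion} $w$ with \emph{origin} $a$. It equals the extension of the first loop on $(-\infty,a]$, the string $Y$ on $(a,b]$, and the extension of the second loop on $(b,\infty)$.

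Let $U$ and $V$ be the words of the two loops, let $Z=Y(a,b]$, and let $L$ be a positive common multiple of $|U|$ and $|V|$. Put
\[
E=U^{L/|U|}Z=w(a-L,b],\qquad F=ZV^{L/|V|}=w(a,b+L].
\]
By Lemma~\ref{lem:nav}(a), SLPs for $E$ and $F$ can be built in $\NC^2$ from the addresses of the blocks. Since $w[j-L]=w[j]$ for $j\le a$ and for $j>b+L$, we have
\begin{equation}\label{eq:diff}
\sum_{j\in\mathbb Z}\bigl(w[j-L]-w[j]\bigr)x^j=x^a(f_E-f_F).
\end{equation}
The left side depends only on $w$ and $L$, and not on the cuts used to describe $w$. This lets us compare two derivation trees that have no cut in common.

\begin{proof}[of Lemma~\ref{lem:ls}]
Let $D=2000n^9$. If $\lambda<D$, then $|T|<kD$ and we list all offsets. Otherwise put
\[
\rho=\lfloor\lambda/D\rfloor,\qquad \sigma=6n^2\rho,\qquad \tau=3n\sigma .
\]
As $|T|\le2kD\rho$, Lemma~\ref{lem:nav}(b) lists all blocks of $P$ and $T$ at these three scales. Consider every completion of $P$ and every completion of $T$ formed from loops at these scales. For each such pair, with origins $a$ and $c$, let $L$ be the product of the lengths of the four loop words. Form $E,F$ for the first completion and $E',F'$ for the second, and add $\Shift(E,F,E',F')+c-a$ to the list if an answer is returned.

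To prove correctness, fix $d\in\Occ(T,P)$. For the moment, translate the tree of $T$ by $-d$, so that both trees use the coordinates of $P$.

\medskip\noindent
\emph{Claim.} Every interval $I$ of $P$ of length $\lambda$ has a subinterval $J$ containing a loop of $P$ and a loop of $T$, at the above scales, such that the two loops have the same extension and this extension agrees with $P$ on $J$.

\smallskip\noindent
\emph{Proof of Claim.}
Suppose first that some subinterval $J$ of length $\sigma$ has smallest period $p\le\rho$. By Lemma~\ref{lem:dense}, it contains a $\rho$-loop of each tree, and the lengths of both words are multiples of $p$. Both extensions are then the string of period $p$ that agrees with $P$ on $J$.

Now suppose that there is no such subinterval. Since $(36n^5+1)\cdot3n\tau\le D\rho\le\lambda$, the interval $I$ contains $36n^5+1$ distinct $\tau$-blocks of $P$. Each is longer than $3n\sigma$, so it covers a $\sigma$-block of $T$. Choose one, and record the triple $(X,X',e)$ consisting of the label of the $\tau$-block, the label of the $\sigma$-block, and the offset of the latter in the former. Then $e\in\Occ(X,X')$.

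Two values of $e$ recorded for the same $X$ and $X'$ differ by more than $\rho$. Otherwise $X'$, which occurs in $I$ and is longer than $\sigma$, would have a period at most $\rho$. As $0\le e<2\tau-\sigma$, there are at most $2\tau/\rho=36n^3$ values per pair of labels, and at most $36n^5$ triples in all.

Hence two $\tau$-blocks, with starts $b<b'$, have the same triple $(X,X',e)$. The string $P$ has period $b'-b$ on $J=(b,b'+|X|]$. This interval contains the loop $(b,b')$ of $P$ and the loop $(b+e,b'+e)$ of $T$, and both words have length $b'-b$. The claim follows.

\medskip
Apply the claim to $(0,\lambda]$ and to $(|P|-\lambda,|P|]$, obtaining intervals $J_1,J_2$ and extensions $\pi_1,\pi_2$. The two loops of $P$ and the two loops of $T$ define the same completion $w$. Indeed, both completions equal $\pi_1$ to the left of $J_1$, equal $P$ from the beginning of $J_1$ to the end of $J_2$, and equal $\pi_2$ to the right of $J_2$.

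The sum in~\eqref{eq:diff} is nonzero for this $w$. Otherwise $w$ has period $L$. Since $\pi_1$ also has period $L$ and agrees with $w$ on a half-line, we get $w=\pi_1$. But $\pi_1$ has a period at most $\lambda$, whereas $w$ contains $P(\lambda,|P|-\lambda]$, a contradiction.

In the original coordinates of $T$, its completion is $w$ translated by $d$. So~\eqref{eq:diff} gives $x^c(f_{E'}-f_{F'})=x^{d+a}(f_E-f_F)\ne0$. The query returns $d+a-c$, and $d$ is listed. \qed
\end{proof}

\subsection{Approximate runs}

When a seed has a short period, we align the ends of the surrounding runs instead, as is usual in compressed matching (cf.~\cite[Appendix~A]{I}). It will suffice to know these ends up to $K$ periods. A \emph{sketch} of a run $(\alpha,\beta,p)$ is a triple $(u,v,q)$ with
\[
\alpha\le u\le\alpha+Kp,\qquad \beta-Kp\le v\le\beta,\qquad p\mid q,\qquad q\le Kp .
\]

\begin{lemma}\label{lem:runs}
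For each variable $Y$ we can compute with queries a list $R(Y)$ of triples $(u,v,q)$ with $1\le q\le v-u$, each with an SLP for $Y(u,u+q]$, such that:
\begin{enumerate}
\item[(a)] for every listed triple, $Y(u,v]$ has period $q$;
\item[(b)] every run $(\alpha,\beta,p)$ of $Y$ with an anchor in $[\alpha+Kp,\beta-Kp]$ has a sketch in $R(Y)$.
\end{enumerate}
\end{lemma}

The proof uses the fact that nothing new can appear inside a node whose label has already been seen. The same fact underlies the stopping rule of approximate doubling~\cite{I} and the comparison of grammars with Lempel--Ziv parsings~\cite{Rytter}.

\begin{proof}
Let $M=6n^2=K/3$. Let $G$ consist of $0$, $|Y|$, and the cuts given by Lemma~\ref{lem:nav}(c) for all anchors. Consider all $a,b\in G$ and all powers of two $\tau$ with $b-a\ge2M\tau$. By Lemmas~\ref{lem:dense} and~\ref{lem:nav}(b), we can find a $\tau$-loop $(u,u')$ in $(a,a+M\tau]$ and a $\tau$-loop $(v,v')$ in $(b-M\tau,b]$. Let $U$ and $V$ be their words and let $Z=Y(u,v]$. We list $(u,v,|U|)$ if an $\Eq$ query confirms that
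\begin{equation}\label{eq:test}
U^{|V|}Z=ZV^{|U|}.
\end{equation}
This equation makes $Z$ a prefix of $UUU\cdots$, which proves (a).

Let $(\alpha,\beta,p)$ be a run with an anchor $c$ as in (b). We show that some $b\in G$ satisfies $\beta-p<b\le\beta$. If $\beta=|Y|$, take $b=|Y|$. Otherwise $Y[\beta+1-p]\ne Y[\beta+1]$. The lowest common ancestor of these two leaves has some label $X$, and its boundary $b$ satisfies $c\le\beta-p<b\le\beta$. Suppose that another node labeled $X$ has boundary $b-\delta\ge c$, with $\delta\ge1$. Then $Y[\beta+1-p-\delta]\ne Y[\beta+1-\delta]$. Both positions lie in $(c-p,\beta]$, hence in the run, which is impossible. So $b$ is the smallest boundary at least $c$ with label $X$, and $b\in G$. Symmetrically, some $a\in G$ satisfies $\alpha\le a<\alpha+p$.

Take the power of two $\tau$ with $p\le\tau<2p$. Then $b-a>(2K-2)p\ge2M\tau$, so the algorithm considers $a,b,\tau$. Both loops lie in the run. By Lemma~\ref{lem:dense}, $p$ divides $|U|$ and $|V|$, and so~\eqref{eq:test} holds. Finally, each of $u-\alpha$, $\beta-v$ and $|U|$ is at most $p+M\tau\le Kp$. \qed
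\end{proof}

\subsection{Tight and loose overlaps}

We combine the preceding lemmas to handle the two kinds of overlaps.

\begin{lemma}\label{lem:cand}
For all variables $A$ and $B$ we can compute with queries a set $\Cand(A,B)\subseteq[1,\min(|A|,|B|)]$ of polynomial size that contains every tight overlap of $A$ and $B$.
\end{lemma}
\begin{proof}
We include all lengths below $10K$. For a tight overlap $r\ge10K$, we show that $r$ is produced by one of polynomially many choices. The algorithm tries all choices in parallel, skips calls that violate the length conditions of Lemma~\ref{lem:ls}, and discards values that are out of range.

Let $W=B(0,r]$ and $d=|A|-r$, so that position $i$ of $B$ is aligned with position $i+d$ of $A$. By Lemma~\ref{lem:anchor}, anchors delimit a prefix $P$ of $B$ with $0.9r\le|P|\le r$ and a suffix $T$ of $A$ with $r\le|T|\le2r$; we take $T=A$ if $|A|<2r$. Let $\lambda$ be the power of two with $r/(20K)<\lambda\le r/(10K)$. Put $Q=P(\lambda,|P|-\lambda]$ and $p=\per(Q)$.

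\smallskip\noindent
\emph{Case 1: $p>\lambda$.} Lemma~\ref{lem:ls} with $k=40K$ lists $|T|-r\in\Occ(T,P)$, and this gives $r$. The choices are the two anchors and $\lambda$.

\smallskip\noindent
\emph{Case 2: $p\le\lambda$.} Now $Kp\le0.1r$. The occurrence of $Q$ in $W$ extends to a run $(\alpha_A,\beta_A,p)$ of $A$ and to a run $(\alpha_B,\beta_B,p)$ of $B$. In the coordinates of $W$, it covers $(0.1r,0.8r]$, and Lemma~\ref{lem:anchor} with $m=\lfloor r/2\rfloor$ gives an anchor of each variable in $[0.4r,0.6r]$. Hence the runs have sketches $(u_A,v_A,q_A)\in R(A)$ and $(u_B,v_B,q_B)\in R(B)$. The choices are these two triples and the integer $q_B/p\le K$, which determines $p$.

We first locate $d$ approximately, by showing that
\begin{equation}\label{eq:ends}
|\alpha_A-\alpha_B-d|\le4Kp\qquad\text{or}\qquad|\beta_A-\beta_B-d|\le4Kp .
\end{equation}
If $\alpha_B>0$, the mismatch that ends the run on the left lies inside $W$, and so $\alpha_A=\alpha_B+d$. If $\alpha_B=0$, then $\alpha_A\le d$. Thus the first inequality can fail only if $\alpha_B=0$ and $\alpha_A<d-4Kp$. Symmetrically, the second can fail only if $\beta_A=|A|$ and $\beta_B>r+4Kp$. If both fail, then $\per(W)=p$ and $r$ is loose. This proves~\eqref{eq:ends}. Consequently, $d$ is within $5Kp$ of $u_A-u_B$ or of $v_A-v_B$.

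It remains to find $d$ modulo $p$, which is trivial if $p=1$. Let $p\ge2$, and put $U_A=A(u_A,u_A+q_A]$, $U_B=B(u_B,u_B+q_B]$ and $\varphi=(u_B+d-u_A)\bmod p$. The aligned runs share $Q$, so they are parts of one infinite string of period $p$. Since $p$ divides $q_A$ and $q_B$, and $\varphi+4q_B\le5Kq_A$, we have
\[
\varphi\in\Occ(U_A^{5K},U_B^4).
\]
Apply Lemma~\ref{lem:ls} to these two strings, with $p-1$ in place of $\lambda$ and with $k=10K^2$. The length conditions hold because $5Kq_A\le5K^2p\le k(p-1)$. Removing $p-1$ letters from each end of $U_B^4$ leaves at least $2p$ letters, so the smallest period of the remainder is $p$ by Lemma~\ref{lem:fw}(b). Hence $\varphi$ is listed.

Each listed value fixes $d$ modulo $p$ and leaves $O(K)$ possibilities in the two ranges found above. We include $|A|-d$ for all of them. \qed
\end{proof}

\begin{lemma}\label{lem:hint}
Given a claim $(A,B,r)$ and the lists $R(A)$ and $R(B)$, we can compute in $\NC^2$ either nothing or a pair $(r^*,q)$ with $r^*\ge r$, $q\ge1$ and $q\mid r^*-r$. If the lists satisfy Lemma~\ref{lem:runs} and $r$ is a loose overlap, then a pair is returned, and both $r^*$ and $r^*-q$ are tight overlaps.
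\end{lemma}
\begin{proof}
Call $(u,v,q')\in R(B)$ \emph{relevant} if $u\le r/2$, $v\ge r$ and $q'\le r/4$. Call $(u,v,q')\in R(A)$ relevant if $u\le|A|-r$, $v\ge|A|-r/2$ and $q'\le r/4$. If either list has no relevant triple, return nothing. Otherwise let $\ell_B$ be the largest $v$ and $q$ the smallest $q'$ among the relevant triples of $B$, and let $\ell_A$ be the largest $|A|-u$ among those of $A$. Let $r^*$ be the largest integer at most $\min(\ell_A,\ell_B)$ that is congruent to $r$ modulo $q$. Since $\ell_A,\ell_B\ge r$, we have $r^*\ge r$.

Suppose that $r$ is loose, and let $W=B(0,r]$ and $p=\per(W)$. Let $e_A$ and $e_B$ be the lengths of the longest suffix of $A$ and the longest prefix of $B$ with period $p$. Then $e=\min(e_A,e_B)\ge r+4Kp$.

The run $(0,e_B,p)$ contains an anchor in $[0.4r,0.5r]$, and $Kp\le0.1r$. So it has a sketch in $R(B)$, and this sketch is relevant. Hence $\ell_B\ge e_B-Kp$ and $q\le Kp$. Conversely, the interval of any relevant triple $(u,v,q')$ of $B$ shares at least $r/2\ge p+q'$ positions with $(0,r]$. By Lemma~\ref{lem:fw}(a), $B(0,v]$ has period $\gcd(p,q')$, which must equal $\per(W)=p$. Therefore $p\mid q$ and $\ell_B\le e_B$. In the same way, $e_A-Kp\le\ell_A\le e_A$. It follows that
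\[
r<e-3Kp<r^*-q<r^*\le e .
\]
Let $r'$ be $r^*$ or $r^*-q$. The suffix of $A$ and the prefix of $B$ of length $r'$ have period $p$. Both begin with $W$, the former because $p\mid r'-r$. So they are equal, and their smallest period is $p$. As $r'+4Kp>e$, the overlap $r'$ is tight. \qed
\end{proof}

\subsection{Parallel algorithm}

Lemmas~\ref{lem:cand} and~\ref{lem:hint} allow us to run the basic algorithm inside a graph of polynomial size.

\begin{theorem}\label{thm:ov}
Given an SLP of size $n$, we can compute in $\ZNC^2$, for all variables $A$ and $B$, a set $\Acc(A,B)\subseteq\Ov(A,B)$ of polynomial size that contains all tight overlaps. The set $\Ov(A,B)$ is the union of $\Acc(A,B)$ and the progressions $\{r-jq\mid0\le j<r/q\}$ with $q\ge1$ and $r,\,r-q\in\Acc(A,B)$.
\end{theorem}
\begin{proof}
We first compute the sets with queries. Build a directed graph whose vertices are a sink $\bot$ and all claims $(A,B,r)$ with $r\in\Cand(A,B)$. A claim about two single letters has an edge to $\bot$ if the letters differ, and has no outgoing edge otherwise. Every other vertex receives the following edges for each of its subclaims $(A',B',r')$.
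\begin{itemize}
\item If the subclaim is a vertex, add an edge to it.
\item Otherwise apply Lemma~\ref{lem:hint} to the subclaim. If a pair $(r^*,q)$ is returned and both $(A',B',r^*)$ and $(A',B',r^*-q)$ are vertices, add edges to both.
\item In all remaining cases, add an edge to $\bot$.
\end{itemize}
The graph is acyclic, since the sum of the variable numbers decreases along every edge between claims. A vertex is \emph{accepted} if it cannot reach $\bot$. Let $\Acc(A,B)$ be the set of all $r$ such that $(A,B,r)$ is accepted.

\emph{Soundness.} Every accepted claim is true, \emph{whatever answers the queries received}. This is clear for single letters. For any other accepted claim, all successors are accepted, and hence true by induction. Each subclaim is either a successor or follows from two successors by~\eqref{eq:prog}. So the claim is true.

\emph{Completeness.} Assume that all answers are correct, and consider a true vertex. Its subclaims are true. A true subclaim that is not a vertex is loose by Lemma~\ref{lem:cand}, and Lemma~\ref{lem:hint} replaces it by two tight overlaps, which are true vertices. Thus all successors of a true vertex are true vertices, and every true vertex is accepted. In particular, $\Acc(A,B)$ contains all tight overlaps. The description of $\Ov(A,B)$ now follows from Lemma~\ref{lem:hint} and~\eqref{eq:prog}.

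\emph{Removing errors.} Answer the queries by Lemma~\ref{lem:shift}, with repetition, and treat a failed $\Shift$ query as having no answer. This gives a randomized $\NC^2$ algorithm $\mathcal A$ that is always sound, and is complete with probability at least $1/2$.

We use $\mathcal A$ to answer $\Eq(E,F)$ without error. We may assume $|E|=|F|$. If $E=F$, then $|E|$ is a tight overlap, and running $\mathcal A$ on an SLP for $E$ and $F$ certifies equality with probability at least $1/2$. If $E\ne F$, the test of Lemma~\ref{lem:shift} certifies inequality with probability at least $1/2$. We run both and fail if neither succeeds. Next, we answer $\Shift(E,F,E',F')$ by first deciding whether $E=F$ or $E'=F'$. If so, no answer is needed, and otherwise we use Lemma~\ref{lem:shift}.

Both queries are therefore in $\ZNC^2$. The algorithm asks a constant number of rounds of them, so running it with these implementations proves the theorem. \qed
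\end{proof}

\section{Finding occurrences}

We now prove Result~\ref{res:pm} for a text $T$ and a pattern $P$. If $|P|=1$, the occurrences are the leaves carrying that letter, and path counting and reachability suffice. Assume $|P|\ge2$. Each occurrence belongs to a unique lowest node that contains it, and it crosses the boundary of that node. For each production $X\to X_1X_2$ it is thus enough to compute the set of \emph{splits}
\[
\Spl(X)=\{i\mid 0<i<|P|,\ i\in\Ov(X_1,P),\ |P|-i\in\Ov(P,X_2)\}.
\]
By Lemma~\ref{lem:ap}, this set is an arithmetic progression. These progressions are the entries of the AP-table that is filled sequentially in~\cite{Lifshits,MST}.

Theorem~\ref{thm:ov} lets us test membership in $\Spl(X)$ by divisions. It also gives $\per(P)$, which is $|P|$ minus the largest element of $\Ov(P,P)\cup\{0\}$ below $|P|$. Intersecting arbitrary progressions would require greatest common divisors, and the next lemma avoids this. Call a split $i$ \emph{explicit} if $i\in\Acc(X_1,P)$ or $|P|-i\in\Acc(P,X_2)$.

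\begin{lemma}\label{lem:split}
If $i\in\Spl(X)$ is not explicit, then $i-\per(P)$ and $i+\per(P)$ belong to $\Spl(X)$.
\end{lemma}
\begin{proof}
Both overlaps are loose. Let $p_1=\per(P(0,i])$ and $p_2=\per(P(i,|P|])$. By looseness, $P$ has period $p_1$ on $(0,i+p_1]$ and period $p_2$ on $(i-p_2,|P|]$. Lemma~\ref{lem:fw}(a) gives $\per(P)\le\gcd(p_1,p_2)$. Since also $p_1,p_2\le\per(P)$, all three periods have the same value $p$.

By looseness again, the suffix of $X_1$ of length $i+p$ and the prefix of $X_2$ of length $|P|-i+p$ have period $p$, and both $i$ and $|P|-i$ exceed $2p$. So $X$ has period $p$ on the occurrence of $P$ extended by $p$ positions on each side. Moving the occurrence by $p$ in either direction gives another occurrence that crosses the boundary. \qed
\end{proof}

In particular, the smallest and the largest split are explicit. The second smallest, if it exists, is explicit or exceeds the smallest by $\per(P)$. We find all explicit splits by polynomially many membership tests, and one more test determines the progression.

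The number of occurrences of $P$ in $T$ is the sum over $X$ of $|\Spl(X)|$ times the number of nodes labeled $X$ in the tree of $T$, and the latter number is a path count. The leftmost occurrence that belongs to a node labeled $X$ has offset $b_X-\max\Spl(X)$, where $b_X$ is the smallest boundary of such a node. Lemma~\ref{lem:nav}(c) gives $b_X$, and we take the minimum over $X$. We have proved the following.

\begin{theorem}\label{thm:pm}
Fully compressed pattern matching is in $\ZNC^2$. Given SLPs of total size $n$ for a text and a pattern, we can compute in $\ZNC^2$ the number of occurrences, the leftmost occurrence if there is one, and a representation of all occurrences by one arithmetic progression per variable of the text.
\end{theorem}

\section{Discussions}

Several other problems on SLP-compressed strings are in $\ZNC^2$ by Theorems~\ref{thm:ov} and~\ref{thm:pm}. A string $A$ is a prefix of $B$ exactly when $|A|\in\Ov(A,B)$. An integer $p<|A|$ is a period of $A$ exactly when $|A|-p\in\Ov(A,A)$, so we obtain all periods as a union of progressions. The string $A$ is a proper power exactly when $\per(A)$ is a proper divisor of $|A|$. Strings $A$ and $B$ of equal length are conjugate exactly when $A$ occurs in $BB$. None of these decision problems is $\Pt$-complete under logspace reductions unless $\Pt\subseteq\ZNC^2$.

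Under the same assumption, Theorem~\ref{thm:pm} cannot be extended to testing an occurrence at a prescribed offset~\cite{LL}, or to texts in general Lempel--Ziv form~\cite{GGR}. The first limitation is consistent with our representation of all occurrences: to look up an offset in it, one must find the node to which the offset belongs, and this is the hard step.

Our algorithm is randomized, and we do not prove membership in $\NC$. Random bits are used only in Lemma~\ref{lem:kl}, so a deterministic $\NC$ algorithm for that identity test would give one for pattern matching. Our circuits also have a size of large polynomial degree. It would be interesting to reach polylogarithmic depth with work close to that of the sequential algorithms.

\begin{thebibliography}{99}

\bibitem{AGMP}
Andoni, A., Goldberger, A., McGregor, A., Porat, E.: Homomorphic fingerprints under misalignments: sketching edit and shift distances. In: Proc. STOC 2013 (2013)

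\bibitem{BPSW}
Balaji, N., Perifel, S., Shirmohammadi, M., Worrell, J.: Cyclotomic identity testing and applications. In: Proc. ISSAC 2021 (2021). arXiv:2007.13179

\bibitem{Cook}
Cook, S.A.: A taxonomy of problems with fast parallel algorithms. Information and Control 64, 2--22 (1985)

\bibitem{FW}
Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer. Math. Soc. 16, 109--114 (1965)

\bibitem{GGR}
G\k{a}sieniec, L., Gibbons, A., Rytter, W.: Efficiency of fast parallel pattern searching in highly compressed texts. In: Proc. MFCS 1999 (1999)

\bibitem{HAB}
Hesse, W., Allender, E., Barrington, D.A.M.: Uniform constant-depth threshold circuits for division and iterated multiplication. J. Comput. Syst. Sci. 65(4), 695--716 (2002)

\bibitem{HJM}
Hirshfeld, Y., Jerrum, M., Moller, F.: A polynomial algorithm for deciding bisimilarity of normed context-free processes. Theor. Comput. Sci. 158, 143--159 (1996)

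\bibitem{I}
I, T., Matsubara, W., Shimohira, K., Inenaga, S., Bannai, H., Takeda, M., Narisawa, K., Shinohara, A.: Detecting regularities on grammar-compressed strings. arXiv preprint (April 2013)

\bibitem{Jez}
Je\.z, A.: Faster fully compressed pattern matching by recompression. ACM Trans. Algorithms 11(3) (2015). arXiv:1111.3244

\bibitem{KRS}
Karpinski, M., Rytter, W., Shinohara, A.: An efficient pattern-matching algorithm for strings with short descriptions. Nordic J. Comput. 4(2), 172--186 (1997)

\bibitem{KL}
K\"onig, D., Lohrey, M.: Parallel identity testing for skew circuits with big powers and applications. In: Proc. MFCS 2015 (2015). arXiv:1502.04545

\bibitem{Lifshits}
Lifshits, Y.: Processing compressed texts: A tractability border. In: Proc. CPM 2007. pp. 228--240 (2007)

\bibitem{LL}
Lifshits, Y., Lohrey, M.: Querying and embedding compressed texts. In: Proc. MFCS 2006 (2006)

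\bibitem{Lohrey}
Lohrey, M.: Algorithmics on SLP-compressed strings: A survey. Groups Complexity Cryptology 4(2), 241--299 (2012)

\bibitem{MST}
Miyazaki, M., Shinohara, A., Takeda, M.: An improved pattern matching algorithm for strings in terms of straight-line programs. In: Proc. CPM 1997. pp. 1--11 (1997)

\bibitem{Plandowski}
Plandowski, W.: Testing equivalence of morphisms on context-free languages. In: Proc. ESA 1994. pp. 460--470 (1994)

\bibitem{Rytter}
Rytter, W.: Application of Lempel--Ziv factorization to the approximation of grammar-based compression. Theor. Comput. Sci. 302, 211--222 (2003)

\end{thebibliography}

\section*{Appendix A: Proof of Lemma~\ref{lem:shift}}

That a translation multiplies a polynomial fingerprint by a monomial has been used for sketching cyclic shifts~\cite{AGMP}, and reading an exponent from a derivative is a familiar device in sparse interpolation. We combine the two with Lemma~\ref{lem:kl}.

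\begin{proof}
Let the strings be variables of an SLP of size $m$ with letters in $[1,m]$, and let $\theta=x\,\frac{d}{dx}$. For $X\to a$ we have $f_X=\theta f_X=ax$. For $X\to X_1X_2$ we have
\[
f_X=f_{X_1}+x^{|X_1|}f_{X_2},\qquad
\theta f_X=\theta f_{X_1}+x^{|X_1|}\theta f_{X_2}+|X_1|\,x^{|X_1|}f_{X_2}.
\]
These linear recurrences give powerful branching programs for $f_X$ and $\theta f_X$, with two vertices per variable and a sink. Sums and products of such programs are formed by parallel and series composition. Applying Lemma~\ref{lem:kl} to $f_E-f_F$ answers $\Eq$.

For $\Shift$, take the first $m+2$ primes greater than $m$. They are polynomially bounded in $m$. For each such prime $\ell$ and each $\delta\in\{0,\dots,\ell-1\}$, use Lemma~\ref{lem:kl} to test whether
\begin{equation}\label{eq:wr}
g\cdot\theta h-h\cdot\theta g-\delta\,gh=0\qquad\text{in }\mathbb F_\ell[x].
\end{equation}
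Repeat the tests so that, with probability at least $1/2$, every false identity is rejected. If two residues pass for the same prime, we fail. If exactly one passes for every prime, we return an integer of least absolute value with these residues. Otherwise we return no answer.

Suppose that $g\ne0$ and $h=x^dg$. Then $|d|\le2^m$ and $g\cdot\theta h-h\cdot\theta g=d\,gh$, so the residue of $d$ always passes. The product of the primes exceeds $2^{m+2}$. Hence we return $d$ unless we fail. On all other inputs every answer is correct.

Finally, suppose that $E\ne F$ and $E'\ne F'$. Then $g$ and $h$ are nonzero, with coefficients of absolute value at most $m<\ell$. So $gh\ne0$ in $\mathbb F_\ell[x]$, and~\eqref{eq:wr} holds for at most one $\delta$. We therefore fail only if a false identity passes. \qed
\end{proof}

\section*{Appendix B: Proof of Lemma~\ref{lem:nav}}

\begin{proof}
A walk in an explicitly given acyclic graph of out-degree at most one can be computed in $\NC^2$ by reachability. In particular, we can extend an address along the leftmost or the rightmost path. From an addressed cut we thus obtain the addresses of the leaves on both sides of it. Each maximal node of $(c,c']$ is the root or a child of a node on the path to leaf $c+1$ or to leaf $c'$. So we can list the maximal nodes with their addresses. Concatenating their labels proves (a).

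For (b), let $\nu(X)$ be the number of $\tau$-blocks in the tree of $X$. Whether a node is a $\tau$-block depends only on its label, so $\nu(X)$ is a path count. For $j\le\min(k,\nu(X))$, the $j$-th block of $X$ is found by a walk on pairs $(X,j)$. The walk stops if $X$ is the label of a block. Otherwise $X\to X_1X_2$, and it moves to $(X_1,j)$ if $j\le\nu(X_1)$, and to $(X_2,j-\nu(X_1))$ if not. There are only $nk$ pairs. Every block in $(c,c+k\tau]$ is among the first $k$ blocks of one of the maximal nodes of $(c,|Y|]$. We list all of those blocks and keep the ones in the required interval. The other side is symmetric.

For (c), a node with boundary at least $c$ either lies on the path to leaf $c+1$ or is contained in a maximal node of $(c,|Y|]$. Nodes with the same label are disjoint, so within a maximal node only the leftmost node labeled $X$ matters. It is found by the walk that moves to the left child whenever $X$ occurs in that child's tree, and to the right child otherwise. We take the smallest admissible boundary among these nodes and the nodes labeled $X$ on the path. The largest boundary at most $c$ is found symmetrically. \qed
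\end{proof}

\end{document}
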